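# Infinitely many robust clusters on transitive graphs: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mester constructed an invariant percolation on $\mathbb Z^2\times\{0,1\}$ with infinitely many clusters of critical probability less than 1. We show that such a percolation exists on every infinite transitive graph, except for the graphs of linear growth and the eleven Archimedean lattices. The main step is a deterministic splitting theorem for graphs of high isoperimetric dimension.

## 1. Introduction

Transitive graphs are assumed infinite, connected, simple and locally finite. An *invariant percolation* on $G$ is a random set of edges whose law is invariant under $\mathrm{Aut}(G)$. A cluster is *robust* if its critical probability $p_c$ for Bernoulli bond percolation is less than 1.

**Previous results.**

- Häggström and Mester [HM] constructed two robust clusters on $\mathbb Z^2$. Mester [M] showed that $\mathbb Z^2$ allows at most two, while the slab $\mathbb Z^2\times\{0,1\}$ allows infinitely many. He notes that his construction is tied to that graph.
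- Garcia-Sanchez [GS] showed that invariant percolations on amenable planar lattices have at most two one-ended clusters. This extends Mester's upper bound to those lattices.
- On nonamenable transitive graphs, infinitely many robust clusters follow quickly from theorems of Benjamini, Lyons and Schramm [BLS] and Hutchcroft [H]; see §5.5.
- If some generators of a Cayley graph span an infinite-index subgroup of superlinear growth, its cosets give an example, by [DGRSY]. This covers $\mathbb Z^d$ for $d\ge3$.

I know of no general result for amenable graphs. Mester's theorems show that the answer is not invariant under quasi-isometry, so one cannot pass to a convenient generating set. We settle the question for all transitive graphs.

**Theorem 1.** *Let $G$ be a transitive graph.*

1. *If $G$ has linear growth, no percolation on $G$ has a robust cluster.*
2. *If $G$ is planar and has quadratic growth, every invariant percolation has at most two robust clusters, and two is attained.*
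3. *In every other case there is an invariant percolation that almost surely has infinitely many clusters, all of them robust.*

The graphs in part 2 are the eleven Archimedean lattices [Ba, GrS]. The new content is part 3 for amenable graphs. It includes the slab, every nonplanar Cayley graph of $\mathbb Z^2$, and every Cayley graph of a lamplighter group or a group of intermediate growth.

The main new ingredient needs no symmetry. Write $\partial_H S$ for the edge boundary of $S$ in a graph $H$. We say that $H$ satisfies $(I_d)$ if, for some $\kappa>0$,
$$|\partial_HS|\ge \kappa|S|^{1-1/d}\qquad\text{for all finite }S\subset V(H).$$
A subgraph or vertex set of $G$ is *$R$-dense* if every vertex of $G$ is within distance $R$ of it. It is *coarsely dense* if this holds for some $R$.

**Theorem 2.** *Let $d\ge2000$. Every bounded-degree graph satisfying $(I_d)$ contains infinitely many pairwise vertex-disjoint, coarsely dense subgraphs, each satisfying $(I_d)$.*

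The number 2000 is not optimized. The isoperimetric constants vary from one subgraph to the next. Accordingly, Theorem 1 does not assert a common bound on the critical probabilities of the clusters.

Section 2 reduces the construction to a deterministic problem. Sections 3 and 4 prove Theorem 2, and Section 5 proves Theorem 1. Standard percolation facts used without reference are in [LP].

## 2. Reductions

**Lemma 3.** *If an invariant percolation almost surely has a robust cluster, then there is an invariant percolation with the same number of robust clusters and no other clusters.*

*Proof.* Let $U$ be the union of the robust clusters. Close all other edges. Then let each vertex outside $U$ open an edge to a uniformly chosen neighbour closer to $U$. This attaches trees to the robust clusters without joining any two. ∎

A *$b$-drawing* of a multigraph $H$ in a simple graph $G$ assigns a nonempty connected subgraph of $G$, called a *piece*, to each vertex and edge of $H$. We denote the pieces by $A_h$ and $A_e$, and require that:

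- $A_e$ meets $A_h$ whenever $h$ is an endpoint of $e$;
- each piece has at most $b$ vertices;
- each vertex of $G$ lies in at most $b$ pieces.

The *image* of the drawing is the union of the pieces. Each vertex of $H$ is incident with at most $b^2$ edges.

**Lemma 4.** *Let $K$ be the image of a $b$-drawing of $H$.*

*(a) If $H$ satisfies $(I_d)$, so does $K$.*

*(b) For each $q<1$ there are $p<1$ and $\theta>0$, depending only on $q$ and $b$, such that*
$$\mathbf P_p(x\leftrightarrow\infty\text{ in }K)\ge\theta\,\mathbf P_q(h\leftrightarrow\infty\text{ in }H)$$
*whenever $x\in A_h$, or $x\in A_e$ for an edge $e$ at $h$.*

*Proof.* (a) Let $S\subset V(K)$ be finite, and put $T=\{h:V(A_h)\subset S\}$. Call a piece *cut* if it meets both $S$ and its complement. At most $b|\partial_KS|$ pieces are cut.

If $e=hh'$ with $h\in T$ and $h'\notin T$, then $A_e$ or $A_{h'}$ is cut. Hence $|\partial_HT|\le C_b|\partial_KS|$.

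Every vertex of $S$ lies in a cut piece, in some $A_h$ with $h\in T$, or in an edge piece contained in $S$. In the last case each endpoint of that edge lies in $T$ or has a cut piece. Hence $|S|\le C_b(|T|+|\partial_KS|)$. Applying $(I_d)$ to $T$ proves (a).

(b) Call $e=hh'$ good if all edges of $A_e\cup A_h\cup A_{h'}$ are open. This event has probability at least $p^{3b^2}$, and these events have a dependency graph whose degree is bounded in terms of $b$. By [LSS], the good edges dominate Bernoulli$(q)$ percolation when $p$ is close to 1. An infinite good path from $h$ gives an infinite open cluster containing $A_h$. Harris's inequality lets us also require the piece containing $x$ to be open. ∎

**Lemma 5.** *Let $G$ be amenable and transitive. Suppose it contains pairwise vertex-disjoint, coarsely dense subgraphs $K_1,K_2,\dots$, and that each $K_j$ satisfies either $(I_d)$ for some $d>4$, or*
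$$\inf_{x\in V(K_j)}\mathbf P_{p_j}(x\leftrightarrow\infty\text{ in }K_j)>0\quad\text{for some }p_j<1.\tag{1}$$
*Then the conclusion of Theorem 1(3) holds for $G$.*

*Proof.* Let $\Omega$ be the set of all sequences of pairwise vertex-disjoint subgraphs whose $j$th term satisfies the same conditions as $K_j$, with the same constants, for every $j$.

Disjointness, $R$-density and $(I_d)$ with a fixed constant are closed conditions in the product topology. So is (1) with a fixed lower bound, because the probability of connecting to infinity is a decreasing limit of local functions of the subgraph. Thus $\Omega$ is nonempty, compact and $\mathrm{Aut}(G)$-invariant. The group $\mathrm{Aut}(G)$ is amenable [SW], so $\Omega$ carries an invariant probability measure.

Sample a sequence from this measure and take the union of its edge sets. Each term is a nonempty union of clusters. These clusters are robust, either by (1) or by the theorem of [DGRSY] that a bounded-degree graph satisfying $(I_d)$ with $d>4$ has $p_c<1$. Now apply Lemma 3. ∎

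## 3. Tools for Theorem 2

A *network* is a locally finite multigraph, loops allowed, with positive edge weights $c(e)$. A graph is regarded as a network with unit weights. All functions $f$ are real and finitely supported. For $e=xy$ write $(\nabla_ef)^2=(f(x)-f(y))^2$. For a set $B$ of edges put
$$c(B)=\sum_{e\in B}c(e),\qquad \mathcal E_B(f)=\sum_{e\in B}c(e)(\nabla_ef)^2.$$
We write $\mathcal E$ when $B$ is the set of all edges. Note that $\mathcal E(\mathbf 1_S)=c(\partial S)$. The network has *resistance at most $r$* if $f(x)^2\le r\,\mathcal E(f)$ for all $x$ and $f$.

We use two standard facts, valid for $d>2$.

**(A) Sobolev inequality.** If all weighted degrees are at most 1 and $c(\partial S)\ge\phi|S|^{1-1/d}$ for all finite $S$, then
$$\|f\|_{2d/(d-2)}^2\le C_d\,\phi^{-2}\mathcal E(f).$$
Indeed, the coarea formula gives $\phi\|g\|_{d/(d-1)}\le\sum_e c(e)|\nabla_eg|$. Apply this to $g=|f|^{2(d-1)/(d-2)}$ and use Cauchy–Schwarz.

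**(B) Heat kernel bound** (Varopoulos; for this form see [MP]). On a multigraph with degrees at most $\Delta$, let $P$ be the symmetric Markov kernel that crosses each incident edge with probability $1/(2\Delta)$ and otherwise stays put. If $|\partial S|\ge\phi\Delta|S|^{1-1/d}$ for all finite $S$, then
$$P^t(x,y)\le C_d(\phi^2t)^{-d/2}.$$

### 3.1 Selection

We need the higher-rank form of the Marcus–Spielman–Srivastava theorem [MSS]. It is due to Cohen and to Brändén; see [MS, Theorem 8.1] and [Bo1].

> If $Y_1,\dots,Y_k$ are independent random positive semidefinite matrices, each taking finitely many values, with $\sum\mathbf EY_i=I$ and $\mathbf E\operatorname{tr}Y_i\le\delta$, then some outcome has $\|\sum Y_i\|\le(1+\sqrt\delta)^2$.

Suppose instead that $\sum\mathbf EY_i\preceq2I$ and $\delta\le1$. Add deterministic matrices of trace at most $\delta$ to make the sum of the means equal to $2I$, and rescale. This gives an outcome with
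$$\sum(Y_i-\mathbf EY_i)\preceq(2\sqrt{2\delta}+\delta)I\preceq4\sqrt\delta\,I.\tag{2}$$

The next lemma follows by the known method of repeated halving; compare [Bo2]. Let $\mathcal E$ be a positive definite quadratic form on the finitely supported functions on a countable set. The *trace* of a nonnegative quadratic form $q$ is the supremum of $\sum_i q(f_i)$ over finite $\mathcal E$-orthonormal families $(f_i)$.

**Lemma 6.** *Let $(q_j)$ be a countable family of random nonnegative quadratic forms, each taking finitely many values. Suppose that:*

- *on each finite-dimensional subspace, all but finitely many $q_j$ vanish identically;*
- *every value of every $q_j$ has trace at most $10^{-4}$;*
- *$\sum_j\mathbf Eq_j\le\mathcal E$.*

*Then one can choose a value $q_j^*$ of each $q_j$ so that $\big|\sum_jq_j^*-\sum_j\mathbf Eq_j\big|\le\mathcal E/4$.*

*Proof.* The space of choices is a product of finite sets. By compactness it suffices to treat functions supported on a fixed finite set. So we may assume there are finitely many $q_j$, represented by matrices, and that $\mathcal E=I$.

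Replace the law of each $q_j$ by the uniform law on a list of $2^k$ of its values, with repetitions allowed. For large $k$ this can be done while changing the sum of the means by at most $1/20$ in norm.

Suppose the lists have length $2^i$, where $i\ge1$, and the sum $S_i$ of their averages satisfies $S_i\preceq2I$. Pair up the entries of each list. For each pair $(A,A')$, independently, let $Y$ be $2^{1-i}(A\oplus A')$ or $2^{1-i}(A'\oplus A)$ with equal probability. The means sum to $S_i\oplus S_i$, and the traces are at most $2^{2-i}10^{-4}$.

Take an outcome satisfying (2), and keep the entries placed in the first block. The two blocks of $\sum(Y-\mathbf EY)$ are negatives of each other, so
$$\|S_{i-1}-S_i\|\le0.08\cdot2^{-i/2}.$$
These errors sum to less than $1/5$. We can therefore continue until each list has one entry, with total error less than $1/4$. ∎

In a network of resistance at most $r$ we have $(\nabla_ef)^2\le4r\mathcal E(f)$. Bessel's inequality then gives
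$$\operatorname{tr}(\nabla_e\,\cdot)^2\le4r,\qquad\operatorname{tr}\mathcal E_B\le4r\,c(B).\tag{3}$$
This use of resistances comes from spectral sparsification [SS].

**Corollary 7.** *Let a network have resistance at most $r$. Let $B_j$ be random finite edge sets, each taking finitely many values, such that any given edge can occur in only finitely many of them. Suppose that $4r\,c(B_j)\le10^{-4}$ always, and that $\sum_j\mathbf P(e\in B_j)\le1/12$ for every edge $e$. Then one can choose values of the $B_j$ whose union $B$ satisfies $\mathcal E_B\le\mathcal E/3$.*

*Proof.* Apply Lemma 6 to $q_j=\mathcal E_{B_j}$, and use $\frac1{12}+\frac14=\frac13$. ∎

### 3.2 Cells

A *branch* of a rooted tree consists of a vertex and all its descendants.

**Lemma 8.** *Suppose a multigraph has degrees at most $\Delta$, and every ball of radius $L\ge1$ has at least $M$ vertices. Then its vertices can be partitioned into cells of size between $M$ and $2\Delta M$, each spanned by a rooted tree of height at most $2L$. For $1\le n\le M$, each of these trees has at least $M/(3L\Delta n)$ disjoint branches of size between $n$ and $\Delta n$.*

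*Proof.* A branch that is minimal among those of size at least $n$ has size at most $1+\Delta(n-1)\le\Delta n$.

Take a maximal set of centres at mutual distances greater than $2L$. Assign each vertex to its nearest centre, breaking ties by a fixed order. Each resulting region contains a ball of radius $L$ and has a spanning tree of height at most $2L$. While such a tree has more than $2\Delta M$ vertices, cut off a minimal branch of size at least $M$. The removed branches and the remainders are the cells.

Suppose a cell has $s$ minimal branches of size at least $n$. These are disjoint. Every vertex whose branch has size at least $n$ lies on a path from the root to the top of one of them, so there are at most $3Ls$ such vertices. Each of them, together with the branches of size less than $n$ hanging from it, accounts for at most $\Delta n$ vertices. Hence $M\le3Ls\Delta n$. ∎

### 3.3 Wires

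From now on $L$ is a large integer and $m=L^8$. The next lemma joins prescribed sets, which we call *hubs*, into a network of bounded resistance that uses each vertex very lightly.

**Lemma 9.** *Let $\Gamma$ be a multigraph with degrees at most $\Delta\le m^2$, such that*
$$|\partial_\Gamma S|\ge m^{-1}|S|^{3/4}\ \text{ for finite }S,\qquad P^L(x,y)\le m^{-100}\ \text{ for all }x,y.\tag{4}$$
*Let $(C_h)_{h\in X}$ be a partition into cells with at most $m^6$ vertices, each spanned by a tree of height at most $2L$. Let $W_h\subset C_h$ have at least $n$ vertices, where $1\le n\le m$.*

*If $L$ exceeds an absolute constant, there is a network $Q$ on $X$ in which each edge $hh'$ is represented by a walk in $\Gamma$ from $W_h$ to $W_{h'}$, called a wire, such that:*

1. *each wire visits at most $11L$ vertices, and the number of wires through a vertex is uniformly bounded;*
2. *the wires through any vertex have total weight at most $5L/n$;*
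3. *$c(\partial_QS)\ge m^{-10}\,|\partial_\Gamma\bigcup_{h\in S}C_h|$ for all finite $S\subset X$;*
4. *$Q$ has resistance at most 4.*

*Proof.* Put $\eta=m^{-10}$. A random *leg* from $h$ is generated in two stages.

- With probability $1-\eta$, start at a uniform point of $W_h$. With probability $\eta$, start at a fixed point of $W_h$ and follow the tree to a uniform point of $C_h$.
- Then take $L$ steps of $P$.

Write $\pi(\gamma)$ for the probability of a leg $\gamma$. Let $\mu_h$ be the law of the position after the first stage, and put
$$\nu=\sum_h\mu_h,\qquad\rho_h=\mu_hP^L,\qquad\rho=\sum_h\rho_h.$$
The cells partition the vertices, so $m^{-16}\le\nu\le1/n$. Since $P$ is doubly stochastic, the same bounds hold for every $\nu P^t$, and in particular for $\rho$.

There are two kinds of wires.

- For every ordered pair of legs $(\gamma,\gamma')$ ending at the same vertex $y$, take $\gamma$ followed by the reversal of $\gamma'$. Give it weight $\pi(\gamma)\pi(\gamma')/\rho(y)$.
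- For every edge of $\Gamma$ between distinct cells $C_h$ and $C_{h'}$, extend that edge along the two trees to a path from $W_h$ to $W_{h'}$. Give it weight $\eta$.

All wires have at most $10L$ steps, which gives property 1. The wires of the second kind give property 3.

The wires with a given first leg $\gamma$ have total weight $\pi(\gamma)$, and likewise for a given second leg. So the wires of the first kind through a vertex $v$ have total weight at most
$$2\Big(\eta+\sum_{t=0}^L\nu P^t(v)\Big)\le2\eta+\frac{2(L+1)}n.$$
The wires of the second kind meeting a given cell have total weight at most $\eta\Delta m^6\le m^{-2}$. This proves property 2.

For property 4, let
$$J(h,h')=\sum_y\frac{\rho_h(y)\rho_{h'}(y)}{\rho(y)}.$$
This is the total weight of the wires with first leg from $h$ and second leg from $h'$. We have $\sum_{h'}J(h,h')=1$ and $J\le m^{-100}m^{16}=m^{-84}$.

The wires of the second kind form a network with weighted degrees at most 1 and with $c(\partial S)\ge m^{-11}|S|^{3/4}$. By (A) with $d=4$, we get $\|f\|_4\le Cm^{11}\mathcal E(f)^{1/2}$. Jensen's inequality now gives
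$$\begin{aligned}|f(h)|&\le\sum_{h'}J(h,h')|f(h)-f(h')|+\sum_{h'}J(h,h')|f(h')|\\&\le\mathcal E(f)^{1/2}+m^{-21}\|f\|_4\ \le\ 2\,\mathcal E(f)^{1/2}.\qquad∎\end{aligned}$$

## 4. Proof of Theorem 2

It suffices to find two vertex-disjoint, coarsely dense subgraphs satisfying $(I_d)$. We can then keep the first, split the second, and repeat. Nothing below requires $G$ to be connected.

We shall build two networks, red and blue. The red hubs are chosen so that deleting them leaves room for the blue network. The blue hubs and wires are then chosen so that they destroy only part of each cut of the red network.

Let $G$ have degrees at most $D$ and satisfy $(I_d)$ with constant $\kappa$. Implicit constants depend only on $D$, $d$ and $\kappa$, and $L$ is sufficiently large in terms of these. Recall that $m=L^8$.

### Step 1: red hubs

By (B), $P^L=O(L^{-d/2})$ on $G$. As $d\ge2000$, the graph $G$ satisfies (4). Note that (4) forces every ball of radius $L$ to have at least $m^{100}$ vertices.

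Apply Lemma 8 with $M=m$ to obtain cells $C_h$. Contract each cell, deleting loops and keeping parallel edges. The resulting multigraph $\Gamma_0$ has degrees at most $\Delta=2D^2m$, and
$$|\partial_{\Gamma_0}S|\ge\kappa(m|S|)^{1-1/d}.$$
Apply (A) with edge weights $1/\Delta$, and then rescale to unit weights. This shows that $\Gamma_0$ has resistance at most
$$r=O(m^{2/d-1})=O(L^{-7}).$$

Each cell has at least $L/(3D)$ disjoint branches of size between $L^6$ and $DL^6$. Let $W_h$ be a uniformly random one of them. Let $B_h$ be the set of edges of $\Gamma_0$ that, as edges of $G$, have an endpoint in $W_h$. Then
$$r|B_h|=O(1/L),\qquad\sum_h\mathbf P(e\in B_h)\le6D/L.$$
By Corollary 7, applied to indicator functions, we can fix the $W_h$ so that $\Gamma=\Gamma_0-\bigcup_hB_h$ satisfies
$$|\partial_\Gamma S|\ge\tfrac23\kappa(m|S|)^{1-1/d}.\tag{5}$$
By (B), $P^L=O(mL^{-d/2})=O(L^{-992})$ on $\Gamma$. Thus $\Gamma$ also satisfies (4).

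Put $W=\bigcup_hW_h$. Since $W_h$ is a proper branch, the root of $C_h$ lies outside $W$, and the tree path from any vertex of $C_h\setminus W_h$ to the root avoids $W$.

Each connected subgraph $Z\subset\Gamma$ with $k$ vertices therefore has a *lift* $\widehat Z\subset G$. To define it, take a spanning tree of $Z$, regard its edges as edges of $G$, and join their endpoints to the roots of their cells. If $k=1$, take just the root. The lift has these properties:

- it is connected and has at most $5Lk$ vertices;
- it lies in the cells belonging to $Z$ and contains their roots;
- it avoids $W$.

### Step 2: red wires

Apply Lemma 9 to $G$, the cells $C_h$ and the hubs $W_h$, with $n=L^6$. Call the resulting network $Q_1$, with weights $c_1$ and energy $\mathcal E^1$. Its wires are *red*.

For a connected subgraph $Z\subset\Gamma$ with $k$ vertices, let $B(Z)$ be the set of red wires meeting $\widehat Z$. Property 2 of Lemma 9 gives
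$$c_1(B(Z))\le5Lk\cdot5L^{-5}=25kL^{-4}.\tag{6}$$
We also record the following.

$(*)$ A red wire visits at most $11L$ cells, and it can belong to $B(Z)$ only if one of these cells is a vertex of $Z$.

### Step 3: blue hubs

Apply Lemma 8 to $\Gamma$ with $M=m^3$, and call the resulting cells *supercells*. They have at most $2\Delta m^3\le m^6$ vertices. Each has at least $m^3/(3L^4\Delta)\ge m$ disjoint branches of size at least $L^3$. Trim each of these branches to a tree with exactly $L^3$ vertices.

Let $Z_j$ be a uniformly random one of these trees in the $j$th supercell. By (6) and $(*)$,
$$c_1(B(Z_j))\le\frac{25}L,\qquad\sum_j\mathbf P(e\in B(Z_j))\le\frac{11L}m$$
for every red wire $e$. Since $Q_1$ has resistance at most 4, Corollary 7 lets us fix the $Z_j$ so that $B'=\bigcup_jB(Z_j)$ satisfies
$$\mathcal E^1_{B'}\le\mathcal E^1/3.\tag{7}$$

### Step 4: blue wires

Apply Lemma 9 to $\Gamma$, the supercells and the hubs $V(Z_j)$, with $n=L^3$. Call the resulting network $Q_2$, with weights $c_2$ and energy $\mathcal E^2$. Its wires are *blue*. Those through any vertex of $\Gamma$ have total weight at most $5L^{-2}$. Each blue wire $w$ traces a connected subgraph of $\Gamma$, so $\widehat w$ and $B(w)$ are defined.

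Let $\lambda=10^6$. For each blue wire $w$, let $\xi_w$ be a Bernoulli variable of mean $\lambda c_2(w)$, which is at most 1 for large $L$. For functions $f$ on $V(Q_1)$ and $g$ on $V(Q_2)$, put
$$q_w(f,g)=\xi_w\Big(\mathcal E^1_{B(w)}(f)+\lambda^{-1}(\nabla_wg)^2\Big).$$
We apply Lemma 6 with the reference form $\mathcal E^1(f)+\mathcal E^2(g)$. By (3) and (6),
$$\operatorname{tr}q_w\le16\cdot275L^{-3}+16/\lambda\le10^{-4}.$$
Moreover $\sum_w\mathbf Eq_w(f,g)=a(f)+\mathcal E^2(g)$, where $(*)$ gives
$$a(f)=\sum_w\lambda c_2(w)\,\mathcal E^1_{B(w)}(f)\le\lambda\cdot11L\cdot5L^{-2}\,\mathcal E^1(f)\le\mathcal E^1(f)/12.$$

So Lemma 6 provides values of the $\xi_w$. Let $E_2=\{w:\xi_w=1\}$ and $B''=\bigcup_{w\in E_2}B(w)$. Taking first $g=0$ and then $f=0$, we obtain
$$\mathcal E^1_{B''}\le\mathcal E^1/3,\qquad\sum_{w\in E_2}(\nabla_wg)^2\ge\tfrac34\lambda\,\mathcal E^2(g).\tag{8}$$

### Step 5: the two subgraphs

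Let $H_1$ be the unweighted multigraph $Q_1-(B'\cup B'')$, and let $H_2=(V(Q_2),E_2)$. Red wires have weight at most 1. Hence (7) and (8) give
$$|\partial_{H_1}S|\ge\tfrac13c_1(\partial_{Q_1}S),\qquad|\partial_{H_2}S|\ge c_2(\partial_{Q_2}S)$$
for finite vertex sets $S$ of the respective graphs. Combine this with property 3 of Lemma 9, with $(I_d)$ for $G$, and with (5). It follows that $H_1$ and $H_2$ satisfy $(I_d)$.

Draw $H_1$ in $G$ using the trees $W_h$ and the surviving red wires. Draw $H_2$ in $G$ using the lifts $\widehat Z_j$ and $\widehat w$, $w\in E_2$. If $w$ ends in $Z_j$, their lifts share the root of a cell. Both are therefore $b$-drawings for some finite $b$, and their images $K_1,K_2$ satisfy $(I_d)$ by Lemma 4(a).

The images are vertex-disjoint: $K_2$ avoids $W$, and every red wire meeting $K_2$ has been deleted. Finally, $K_1$ meets every cell, and $K_2$ meets the union of the cells in every supercell. These are connected subsets of $G$ of bounded size, so both images are coarsely dense. ∎

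## 5. Proof of Theorem 1

We first treat amenable $G$. By the theorems of Gromov and Trofimov [Tr] (see [W, §5]), either the balls of $G$ grow faster than every polynomial, or $G$ is quasi-isometric to a finitely generated torsion-free nilpotent group $\Lambda$. Also, a transitive graph whose balls of radius $r$ have at least a constant times $r^d$ vertices satisfies $(I_d)$. This is the Coulhon–Saloff-Coste inequality in its form for transitive graphs [LP].

In the superpolynomial case $G$ therefore satisfies $(I_{2000})$, and Theorem 2 and Lemma 5 give part 3.

In the polynomial case, $\Lambda$ has a central series $1=\Lambda_0<\dots<\Lambda_k=\Lambda$ with infinite cyclic factors. If $k=1$, then $G$ has linear growth and $p_c(G)=1$, which gives part 1. If $k\ge2$, then $\Lambda_2\cong\mathbb Z^2$ is normal in $\Lambda$. The growth is quadratic exactly when $k=2$.

### 5.1 The case $k\ge3$

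Let $\psi:\Lambda\to G$ be a quasi-isometry. Each coset of $\Lambda_2$ carries a copy of the square lattice. Draw this copy in $G$ by applying $\psi$ to its vertices and replacing its edges by geodesics. These are $b$-drawings, with $b$ independent of the coset.

There is $r$ such that cosets at distance greater than $r$ in the infinite group $\Lambda/\Lambda_2$ have disjoint images. Let $Y$ be a maximal set of cosets at mutual distances greater than $r$. It is coarsely dense in $\Lambda/\Lambda_2$.

Any $R$-dense set $Y$ in an infinite, connected, locally finite graph, with $R\ge1$, splits into two coarsely dense sets. Indeed, take a maximal $Y'\subset Y$ with mutual distances greater than $4R$. Each $y\in Y'$ has another point of $Y$ within distance $2R+1$, and that point is not in $Y'$. So both $Y'$ and $Y\setminus Y'$ are coarsely dense.

Iterating gives disjoint coarsely dense sets $Y_1,Y_2,\dots\subset Y$. Let $K_j$ be the union of the images of the cosets in $Y_j$. These subgraphs are disjoint and coarsely dense, and they satisfy (1) by Lemma 4(b). Lemma 5 applies.

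### 5.2 Quadratic growth: rows and columns

Seifter and Trofimov [ST] proved that if $G$ has quadratic growth, then $\mathrm{Aut}(G)$ contains a subgroup $\mathbb Z^2$ with finitely many vertex orbits. This subgroup acts freely: an element fixing a vertex has a power fixing a representative of every orbit, and hence every vertex. We write the action additively. The graph $G$ is one-ended and satisfies $(I_2)$.

Among all paths from a vertex $x$ to $x+(a,0)$, over all $x$ and all $a\ne0$, take a shortest one. By minimality, its translates by multiples of $(a,0)$ concatenate to a self-avoiding bi-infinite path $\alpha$. Define $\beta$ similarly in the vertical direction. Then $\alpha\cap\beta$ is finite.

Let $F\supset\alpha\cap\beta$ be any finite vertex set, and let $N$ be a sufficiently large common multiple of the two periods. Call $\alpha+(0,Nj)$ *row $j$* and $\beta+(Ni,0)$ *column $i$*, and put $F_{ij}=F+(Ni,Nj)$. Then:

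- distinct rows are disjoint, as are distinct columns and distinct sets $F_{ij}$;
- $F_{ij}$ meets no row other than row $j$, and no column other than column $i$;
- row $j$ and column $i$ meet only inside $F_{ij}$.

### 5.3 The nonplanar quadratic case

We use two results on graph minors.

- Thomassen [Th]: a one-ended nonplanar transitive graph has every finite complete graph as a minor.
- Robertson and Seymour [RS, §5]: let $z_1,\dots,z_4$ be distinct vertices of a finite graph, and let $M_1,\dots,M_t$, $t\ge6$, be disjoint, connected, pairwise adjacent vertex sets. Suppose that after deleting any set $S$ of at most three vertices, each $M_i$ disjoint from $S$ is still connected to some $z_j\notin S$. Then there are vertex-disjoint paths from $z_1$ to $z_2$ and from $z_3$ to $z_4$.

**Lemma 10.** *If $G$ is nonplanar, one can replace a finite subpath of each of $\alpha$ and $\beta$ so as to obtain disjoint bi-infinite paths $\alpha'$ and $\beta'$.*

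*Proof.* By $(I_2)$ there is $b$ such that, whenever $|S|\le3$, every finite component of $G-S$ has fewer than $b$ vertices. There is exactly one infinite component.

By Thomassen's theorem, choose finite, disjoint, connected, pairwise adjacent sets $M_1,\dots,M_{b+6}$. Choose four disjoint tails, two of $\alpha$ and two of $\beta$. Let $F_0$ consist of the sets $M_i$ and the first $b$ vertices of each tail.

We claim that there is a finite $F_1\supset F_0$ with the following property. For every $S$ with $|S|\le3$, the vertices of $F_0$ in the infinite component of $G-S$ are mutually connected in $G[F_1]-S$.

To see this, note that these sets $S$ form a compact subset of $\{0,1\}^{V(G)}$. Whether a given vertex lies in the infinite component depends only on the part of $S$ within distance $b$ of it. So a finite set that works for one $S$ works for a neighbourhood of $S$, and compactness proves the claim.

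Enlarge $F_1$ so that it meets each tail in an initial segment. Let $z_1,z_2\in\alpha$ and $z_3,z_4\in\beta$ be the last vertices of these segments.

A set $S$ with $|S|\le3$ misses one of the four segments. That segment has at least $b$ vertices, so it lies in the infinite component of $G-S$. The sets $M_i$ missing $S$ have a connected union of size at least $b$, so they lie in that component too. By the claim, the Robertson–Seymour condition holds in $G[F_1]$. Take the two disjoint paths it provides, and append the tails beyond the $z_j$. ∎

Let $\tau$ be a shortest path from $\alpha'$ to $\beta'$. In §5.2, choose $F$ to contain $\tau$ and all the old and new subpaths in Lemma 10. Make the same replacement inside every $F_{ij}$. This gives an $N\mathbb Z^2$-periodic system of mutually disjoint rows and columns. The paths $\tau_{ij}=\tau+(Ni,Nj)$ are disjoint, and $\tau_{ij}$ meets only row $j$ and column $i$.

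For $s\ge1$, let $K_s$ be the union of the rows $j$, the columns $i$ and the paths $\tau_{ij}$ with
$$i\equiv j\equiv2^{s-1}\pmod{2^s}.$$
The $K_s$ are disjoint and coarsely dense. Each is the image of a drawing of $\mathbb Z^2$ whose vertex pieces are the paths $\tau_{ij}$. Lemmas 4(b) and 5 give part 3.

For the slab one can simply put the rows in one layer and the columns in the other, with each $\tau_{ij}$ a single edge. This gives a short proof of Mester's theorem.

### 5.4 The planar quadratic case

This case is essentially known [HM, M, GS]; we include the argument for completeness. By [Ba], $G$ is the graph of a periodic tiling of the Euclidean plane, and $\mathrm{Aut}(G)$ acts on it by isometries.

*Two is attained.* In §5.2, choose $F$ connected and meeting both $\alpha$ and $\beta$. Draw $\mathbb Z^2$ periodically in $G$. The vertex pieces are the graphs $G[F_{ij}]$. The edge pieces are segments of the rows and columns between consecutive sets $F_{ij}$, with interiors avoiding these sets. Vertex-disjoint subgraphs of $\mathbb Z^2$ then have vertex-disjoint images.

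By [HM], there is a translation-invariant random pair of vertex-disjoint connected subgraphs of $\mathbb Z^2$, both with $p_c<1$. By Lemma 4(b), their images are two robust clusters of an $N\mathbb Z^2$-invariant percolation on $G$. This group has finite index in $\mathrm{Aut}(G)$, so averaging over its cosets gives an invariant percolation.

*Three is impossible.* We follow Mester's idea. Suppose three robust clusters occur with positive probability. By conditioning and Lemma 3, we may assume that there are almost surely at least three clusters, all robust.

Consider the dual edges whose primal edges join different clusters. They form a graph with no vertex of degree one. It has no cycle, since there are no finite clusters. In such a forest, the number of vertices of degree at least three in a box is at most the number of edges leaving the box. By invariance there are no such vertices. The forest is thus a union of disjoint bi-infinite lines, and each complementary region contains exactly one cluster.

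Since there are at least three regions, some region is bordered by at least two lines. If it were bordered by three, its cluster would have at least three ends, which the Burton–Keane argument excludes [BK, LP]. So the region is a strip between two lines $\ell$ and $\ell'$.

The vertices of $\ell$ at minimal dual distance from $\ell'$ are unbounded in both directions along $\ell$. Otherwise the extreme ones would be a distinguished finite subset of an infinite line, contrary to the mass-transport principle. The strip is therefore crossed by infinitely many disjoint dual paths of a fixed length, in both directions.

For any $p<1$, almost surely infinitely many of these paths in each direction cross no $p$-open edge. They cut the strip into bounded pieces. Its cluster is therefore not robust, a contradiction.

### 5.5 Nonamenable graphs

Suppose $\mathrm{Aut}(G)$ is nonunimodular. By [H], there is $p>p_c(G)$ at which Bernoulli percolation has infinitely many infinite clusters. Fix $p'\in(p_c(G),p)$. By [Sc], in the standard coupling each of these clusters contains an infinite $p'$-cluster, so each is robust.

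Suppose $\mathrm{Aut}(G)$ is unimodular. By [BLS, Theorem 3.10], $G$ contains an invariant random nonempty forest whose edge expansion $\iota=\inf|\partial S|/|S|$ is almost surely positive.

Call an infinite component on one side of an edge of this forest a *half-tree*. In a half-tree, every nonempty finite set $S$ has boundary at least $\max(1,\iota|S|-1)\ge\iota|S|/2$. This has two consequences.

- Each half-tree has $p_c\le p_0:=1/(1+\iota/2)$, by the Benjamini–Schramm bound [LP].
- Each half-tree has more than one end, so it contains two disjoint half-trees. Hence there are infinitely many disjoint half-trees.

Perform Bernoulli percolation on the forest with parameter $p=p_0^{1/3}$. Since $p^2>p_0$, each half-tree almost surely contains a robust cluster. Infinitely many of the disjoint half-trees are cut off by a closed edge, so there are infinitely many robust clusters.

In both cases Lemma 3 gives part 3. This completes the proof of Theorem 1. ∎
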